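\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\tb{{\mathbf t}}
\def\Mc{{\mathcal M}}
\def\Pc{{\mathcal P}}

\title{Toric ideals of matching polytopes are not generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric ideal of the matching polytope of a bipartite graph is generated in degree at most three. Mori, Motomura, Ohsugi and Tsuchiya conjectured that degree four suffices for all graphs. We disprove this conjecture and show that no constant can replace four. For every $k\ge 3$, we construct a cubic graph with $18k-2$ vertices and bounded pathwidth such that the toric ideals of its matching polytope and its perfect matching polytope have a minimal generator of degree $k$. We also construct a simple $k$-regular graph with two $k$-edge-colorings that cannot be transformed into each other by recoloring $k-1$ color classes at a time.
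\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a $(0,1)$-polytope with vertices $\ab_1,\dots,\ab_N$, and let $K$ be a field. The \textit{toric ideal} $I_P$ is the kernel of the homomorphism
\[
\pi:K[x_1,\dots,x_N]\longrightarrow K[t_1,\dots,t_d,s],\qquad x_i\longmapsto \tb^{\ab_i}s .
\]
As a vector space, $I_P$ is spanned by the differences $m-m'$ of monomials with $\pi(m)=\pi(m')$; see \cite{HHO}. We say that $I_P$ has a \textit{minimal generator of degree $k$} if some homogeneous element of $I_P$ of degree $k$ does not lie in the ideal generated by the elements of $I_P$ of smaller degree. The largest such $k$ is denoted by $\omega(I_P)$.

A.~Mori and Ohsugi \cite{MO} proved that, if $I_P$ is generated by quadrics, then every clique in the $1$-skeleton of $P$ spans a face. They proved the converse for edge polytopes and cut polytopes, and they discussed it for stable set polytopes. When quadrics do not suffice for a class of polytopes, the next question is whether some fixed degree does. Here we answer this question for matching polytopes, which are the stable set polytopes of line graphs.

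Let $G$ be a simple graph. The \textit{matching polytope} $\Mc_G\subset\RR^{E(G)}$ is the convex hull of the incidence vectors of the matchings of $G$. The \textit{perfect matching polytope} $\Pc_G$ is defined in the same way from the perfect matchings. The following results are known.
\begin{itemize}
\item For the Birkhoff polytope $\Pc_{K_{n,n}}$, generators of degree $\le 3$ suffice. This was conjectured by Diaconis and Eriksson \cite{DE} and proved by Yamaguchi, Ogawa and Takemura \cite{YOT}.
\item The same bound holds for all flow polytopes \cite{DJ}, and hence for $\Mc_G$ when $G$ is bipartite.
\item The bound extends to all graphs whose line graph is perfect. However, $\omega(I_{\Mc_G})=4$ for the wheel with four spokes \cite{MMOT}.
\end{itemize}
In view of these results, K.~Mori, Motomura, Ohsugi and Tsuchiya proposed the following.

\begin{conjecture}[{\cite[Conjectures 1.5 and 1.6]{MMOT}}]\label{conj}
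Every graph $G$ satisfies $\omega(I_{\Mc_G})\le 4$ and $\omega(I_{\Pc_G})\le 4$.
\end{conjecture}

Our first theorem shows that there is no bound at all, even for very sparse graphs.

\begin{thm}\label{cubic}
For every $k\ge 3$, there is a simple cubic graph $G$ with $18k-2$ vertices and pathwidth at most $53$ such that both $I_{\Mc_G}$ and $I_{\Pc_G}$ have a minimal generator of degree $k$.
\end{thm}

For complete graphs, we obtain minimal generators in a whole interval of degrees.

\begin{thm}\label{complete}
If $3\le k\le (n-2)/14$, then $I_{\Mc_{K_n}}$ has a minimal generator of degree $k$. The same holds for $I_{\Pc_{K_n}}$ when $n$ is even.
\end{thm}

Taking $k=5$ in these theorems gives the following.

\begin{cor}
Both assertions of Conjecture \ref{conj} fail for $K_{72}$, and for a cubic graph with $88$ vertices.
\end{cor}

Conjecture \ref{conj} has a counterpart in the theory of edge colorings. Throughout, multigraphs have no loops and edge colorings are proper. An \textit{$r$-move} replaces a $k$-edge-coloring by another one that differs from it in at most $r$ color classes. Two colorings are \textit{$r$-equivalent} if they are joined by a sequence of $r$-moves. Thus $2$-equivalence is Kempe equivalence. Any two $k$-edge-colorings of a bipartite multigraph are $3$-equivalent \cite{As, AM}. By \cite[Theorem 1.3]{MMOT}, the first assertion of Conjecture \ref{conj} says that any two $k$-edge-colorings of an arbitrary multigraph are $4$-equivalent.

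A single $k$-move joins any two $k$-edge-colorings. We show that this trivial bound cannot be improved for any $k\ge3$, even for simple graphs.

\begin{thm}\label{simple}
For every $k\ge 3$, there is a simple $k$-regular graph with $(14k+2)(2k-1)$ vertices that has two $k$-edge-colorings which are not $(k-1)$-equivalent.
\end{thm}

The construction starts from Holyer's proof \cite{Hol} that $3$-edge-colorability is NP-complete. For $k=3$, our block is his inverting component, and our ring of blocks is modeled on his variable-setting component. Leven and Galil \cite{LG} extended his theorem to every $k\ge3$. We use a multigraph version of the block and prove all the properties that we need. The ring stores one bit of information about a coloring. The additional idea is to attach $k$ edges of the ring to a common vertex, so that this bit can be read from \emph{each single color class}. A move that keeps one color class therefore cannot change the bit.

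The paper is arranged as follows. In Section 2, we give a condition on a regular multigraph that forces a minimal generator of degree $k$. In Section 3, we study a block obtained from the Petersen graph. In Section 4, we assemble the blocks and prove Theorems \ref{cubic}, \ref{complete} and \ref{simple}.

\section{Edge colorings and minimal generators}

This section reduces the three theorems to the construction of one multigraph. From now on, we fix $k\ge 3$, and a \textit{coloring} means a $k$-edge-coloring. Each color class of a coloring of a $k$-regular multigraph is a perfect matching.

\begin{definition}\label{locked}
Let $\Gamma$ be a $k$-regular multigraph with $2k$ distinguished edges
\[
\alpha_1,\dots,\alpha_k,\ \beta_1,\dots,\beta_k,
\]
none of which is parallel to another edge of $\Gamma$. A coloring $\varphi$ of $\Gamma$ is of \textit{type $0$} if $\varphi(\alpha_j)=\varphi(\beta_j)$ for all $j$, and of \textit{type $1$} if $\varphi(\alpha_j)\ne\varphi(\beta_j)$ for all $j$. We say that $\Gamma$ is \textit{locked} if the following conditions hold:
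\begin{itemize}
\item[(i)] in every coloring, $\alpha_1,\dots,\alpha_k$ have distinct colors;
\item[(ii)] every coloring is of type $0$ or of type $1$;
\item[(iii)] colorings of both types exist.
\end{itemize}
\end{definition}

\begin{prop}\label{generator}
Let $\Gamma$ be a locked $k$-regular multigraph with underlying simple graph $G_0$.
\begin{itemize}
\item[{\rm (a)}] Colorings of $\Gamma$ of different types are not $(k-1)$-equivalent.
\item[{\rm (b)}] If $G_0$ is a subgraph of a simple graph $G$, then $I_{\Mc_G}$ has a minimal generator of degree $k$.
\item[{\rm (c)}] If $G_0$ is a spanning subgraph of a simple graph $G$, then $I_{\Pc_G}$ has a minimal generator of degree $k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M$ be a color class of a coloring $\varphi$. By (i), $M$ contains $\alpha_j$ for exactly one $j$. By (ii), $\varphi$ is of type $0$ if $\beta_j\in M$, and of type $1$ otherwise. Hence $M$ determines the type of $\varphi$. Since the distinguished edges have no parallel edges, the image of $M$ in $G_0$ also determines the type. A $(k-1)$-move keeps at least one color class, and (a) follows.

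Let $P=\Mc_G$ in case (b), and $P=\Pc_G$ in case (c). We write $x_M$ for the variable corresponding to a matching $M$. Let $\bb\in\ZZ^{E(G)}$ record the edge multiplicities of $\Gamma$, with entry $0$ outside $G_0$, and let $\mathcal F$ be the set of monomials $m$ with $\pi(m)=\tb^{\bb}s^k$. The images $M_1,\dots,M_k$ in $G_0$ of the color classes of a coloring give a monomial $x_{M_1}\cdots x_{M_k}\in\mathcal F$. Every monomial $x_{M_1}\cdots x_{M_k}\in\mathcal F$ arises in this way: assign the colors $\{i: f\in M_i\}$ bijectively to the copies of each edge $f$ of $G_0$.

Let $\mathcal F_0$ and $\mathcal F_1$ be the sets of monomials arising from colorings of type $0$ and type $1$, respectively. Then $\mathcal F=\mathcal F_0\cup\mathcal F_1$, and both sets are nonempty by (iii). By the first paragraph,
\begin{equation}\label{coprime}
\gcd(m_0,m_1)=1\quad\text{for all } m_0\in\mathcal F_0 \text{ and } m_1\in\mathcal F_1 .
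\end{equation}

For a polynomial $g$, let $\lambda(g)$ be the sum of its coefficients at the monomials in $\mathcal F_0$. Consider a binomial $m-m'\in I_P$ of degree less than $k$, and a monomial $w$. If one of $wm$ and $wm'$ belongs to $\mathcal F$, then both do, and $w\ne 1$. By \eqref{coprime}, they then lie in the same set $\mathcal F_i$. Thus $\lambda(wm-wm')=0$ in all cases, and $\lambda$ vanishes on the ideal generated by the elements of $I_P$ of degree less than $k$. On the other hand, for $m_0\in\mathcal F_0$ and $m_1\in\mathcal F_1$, the binomial $m_0-m_1\in I_P$ has degree $k$ and satisfies $\lambda(m_0-m_1)=1$.
\end{proof}

To pass to simple graphs and to cubic graphs, we use the following operation. Let $v$ be a vertex of a $k$-regular multigraph $\Gamma$, with incident edges $f_1,\dots,f_k$. Let $Q$ be a bipartite multigraph with parts $U$ and $U'$, where $|U|=|U'|+1$. Replace $v$ by $Q$, and attach each $f_i$ to a vertex of $U$ in place of $v$. If the resulting multigraph $\Gamma'$ is $k$-regular, we call it an \textit{expansion} of $\Gamma$ at $v$. The case $Q=K_{k,k-1}$ is due to Meredith \cite{Mer}.

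\begin{lemma}\label{expansion}
An expansion of a locked multigraph is locked, with the same distinguished edges.
\end{lemma}

\begin{proof}
The distinguished edges acquire no parallel edges. It therefore suffices to show that the restrictions to $E(\Gamma)$ of the colorings of $\Gamma'$ are exactly the colorings of $\Gamma$.

A perfect matching of $\Gamma'$ matches $U'$ into $U$, so it contains exactly one of $f_1,\dots,f_k$. Hence a coloring of $\Gamma'$ restricts to a coloring of $\Gamma$.

Conversely, let $\varphi$ be a coloring of $\Gamma$. Add a new vertex to $Q$ and join it to $U$ by the edges $f_1,\dots,f_k$. The result is a $k$-regular bipartite multigraph, which has a coloring by K\H{o}nig's theorem. After permuting the colors, this coloring agrees with $\varphi$ on $f_1,\dots,f_k$. Together with $\varphi$, it gives a coloring of $\Gamma'$.
\end{proof}

\section{A block obtained from the Petersen graph}

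In this section, we define the block and determine the properties of its colorings that will be needed.

The \textit{block} $H$ has seven vertices $h_0,h_1,\dots,h_6$ and the following edges:
\begin{itemize}
\item five single edges $h_2h_3$, $h_4h_5$, $h_5h_6$, $h_6h_1$ and $h_0h_3$;
\item $k-2$ parallel copies of each of $h_1h_2$, $h_3h_4$ and $h_0h_6$;
\item four half-edges $a$, $b$, $c$ and $e$, at $h_1$, $h_4$, $h_2$ and $h_0$, respectively;
\item a set $D$ of $k-2$ half-edges at $h_5$.
\end{itemize}
A half-edge has only one end vertex. Every vertex of $H$ has degree $k$, and a coloring of $H$ assigns all $k$ colors to the edges and half-edges at each vertex. We refer to $D$ and to the three sets of parallel copies as \textit{bundles}. They are drawn with thick lines below.

\begin{center}
\begin{tikzpicture}[scale=0.85,
  v/.style={circle,draw,inner sep=1pt,font=\small}]
\node[v] (h0) at (0,0) {$h_0$};
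\node[v] (h1) at (-2,1) {$h_1$};
\node[v] (h2) at (-2,-1) {$h_2$};
\node[v] (h3) at (0,-2) {$h_3$};
\node[v] (h4) at (2,-1) {$h_4$};
\node[v] (h5) at (2,1) {$h_5$};
\node[v] (h6) at (0,2) {$h_6$};
\draw (h2)--(h3) (h4)--(h5) (h5)--(h6) (h6)--(h1) (h0)--(h3);
\draw[line width=2.5pt] (h1)--(h2) (h3)--(h4) (h0)--(h6);
\draw (h1)--(-3.2,1.5) node[left] {$a$};
\draw (h2)--(-3.2,-1.5) node[left] {$c$};
\draw (h4)--(3.2,-1.5) node[right] {$b$};
\draw[line width=2.5pt] (h5)--(3.2,1.5) node[right] {$D$};
\draw (h0)--(1,0) node[right] {$e$};
\end{tikzpicture}
\end{center}

We complete $H$ to a $k$-regular multigraph $\Pi$ by adding three vertices $u$, $v$ and $w$. Attach $a$ and $b$ to $u$, attach $e$ to $v$, and attach $c$ and $D$ to $w$. Then add a bundle of $k-2$ edges $uv$ and a single edge $vw$. The edges outside the bundles form two disjoint cycles
\[
(u,h_1,h_6,h_5,h_4)\quad\text{and}\quad (v,w,h_2,h_3,h_0).
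\]
If both cycles are numbered by $0,\dots,4$ in this order, then the five bundles join vertex $i$ of the first cycle to vertex $2i \bmod 5$ of the second. Thus $\Pi$ is the Petersen graph with one perfect matching taken $k-2$ times. The next fact is well known; see \cite{Riz} for related constructions.

\begin{lemma}\label{petersen}
The multigraph $\Pi$ has no $k$-edge-coloring.
\end{lemma}

\begin{proof}
Since the two cycles are odd, a perfect matching contains an odd number of edges from the bundles. This number is not $3$, because adjacent vertices of the first cycle are joined by bundles to nonadjacent vertices of the second. Hence it is $1$ or $5$. If $\Pi$ had a coloring, the total number of edges in the bundles would be congruent to $k$ modulo $4$. But this number is $5(k-2)\equiv k-2 \pmod 4$.
\end{proof}

The following lemma shows that the block transmits one bit from $\{a,b\}$ to $\{c\}\cup D$.

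\begin{lemma}\label{key}
Every coloring $\varphi$ of $H$ satisfies
\[
\varphi(a)=\varphi(b)\iff\varphi(c)\notin\varphi(D).
\]
\end{lemma}

\begin{proof}
Each color covers the seven vertices of $H$, so it occurs on an odd number of half-edges. There are $k+2$ half-edges. Hence one color $\gamma$ occurs on exactly three of them, and every other color occurs on exactly one.

Suppose that $\varphi(a)=\varphi(b)$ and $\varphi(c)\in\varphi(D)$. Then both $\varphi(a)$ and $\varphi(c)$ equal $\gamma$. Thus $\gamma$ occurs on four half-edges, which is impossible.

Suppose that $\varphi(a)\ne\varphi(b)$ and $\varphi(c)\notin\varphi(D)$. Then no color is repeated within any of the three sets
\[
\{a,b\},\qquad \{e\},\qquad \{c\}\cup D .
\]
Hence $\gamma$ occurs once in each of them. Write $\{\varphi(a),\varphi(b)\}=\{\gamma,\delta\}$. Then $\varphi(e)=\gamma$, and $\delta$ does not occur on $\{c\}\cup D$. Give the bundle $uv$ the $k-2$ colors other than $\gamma$ and $\delta$, and give the edge $vw$ the color $\delta$. This extends $\varphi$ to a coloring of $\Pi$, contradicting Lemma \ref{petersen}.
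\end{proof}

We also need four explicit colorings.

\begin{lemma}\label{patterns}
Let $x$, $y$ and $z$ be distinct colors, and let $R$ be the set of the other $k-3$ colors. For each row of the following table, $H$ has a coloring with the indicated colors on its half-edges{\rm :}
\[
\begin{array}{c|ccccc}
 & a & b & e & c & D\\ \hline
A_1(x,y,z) & z & z & z & x & R\cup\{y\}\\
A_2(x,y,z) & x & x & z & x & R\cup\{y\}\\
B_1(x,y,z) & x & y & z & x & R\cup\{x\}\\
B_2(x,y,z) & x & y & z & z & R\cup\{z\}
\end{array}
\]
\end{lemma}

\begin{proof}
Each vertex of $H$ meets exactly one bundle. Use the colors of $R$ on every bundle, which leaves one uncolored member in each. Color the remaining half-edges as prescribed, and the remaining edges as follows:
\[
\begin{array}{c|cccccccc}
 & h_1h_2 & h_2h_3 & h_3h_4 & h_4h_5 & h_5h_6 & h_6h_1 & h_0h_3 & h_0h_6\\ \hline
A_1 & y & z & y & x & z & x & x & y\\
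A_2 & y & z & y & z & x & z & x & y\\
B_1 & y & z & x & z & y & z & y & x\\
B_2 & y & x & z & x & y & z & y & x
\end{array}
\]
In each case, $x$, $y$ and $z$ occur once at every vertex.
\end{proof}

\section{Generators of arbitrarily large degree}

We now build a locked multigraph and deduce the theorems stated in the Introduction.

\subsection{A ring of blocks}

We take both the colors and the indices $j$ in $\ZZ/k\ZZ$. For each $j$, let $H_j$ and $H_j'$ be copies of $H$, with half-edges $a_j,b_j,c_j,e_j,D_j$ and $a_j',b_j',c_j',e_j',D_j'$, respectively. Add two vertices $p$ and $q$, and make the following connections for each $j$:
\begin{itemize}
\item join $c_j$ to $c_j'$, and join the half-edges in $D_j$ bijectively to those in $D_j'$;
\item join $e_j$ to $a_{j+1}$, and join $e_j'$ to $b_{j+1}$;
\item attach $a_j'$ to $p$, and attach $b_j'$ to $q$.
\end{itemize}
The result is a $k$-regular multigraph $\Gamma_k$ with $14k+2$ vertices. We denote an edge by the name of any half-edge from which it was formed. The distinguished edges are
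\[
\alpha_j=a_j'\quad\text{and}\quad\beta_j=b_j' .
\]
They have no parallel edges.

\begin{prop}\label{ring}
The multigraph $\Gamma_k$ is locked.
\end{prop}

\begin{proof}
The edges $\alpha_1,\dots,\alpha_k$ meet at $p$, so condition (i) of Definition \ref{locked} holds.

To prove (ii), let $\varphi$ be a coloring. Call a pair of edges \textit{balanced} if its two edges have the same color. The blocks $H_j$ and $H_j'$ share the edge $c_j$ and the bundle $D_j$. Applying Lemma \ref{key} to both blocks, we obtain
\begin{equation}\label{transmit}
\{a_j,b_j\}\text{ is balanced}\iff\{a_j',b_j'\}\text{ is balanced}.
\end{equation}
Exactly six edges leave the set of the $14$ vertices of $H_j$ and $H_j'$, namely
\[
a_j,\ b_j,\ a_j',\ b_j',\ a_{j+1},\ b_{j+1}.
\]
Since $14$ is even, each color occurs on an even number of these edges. If $\{a_j,b_j\}$ is balanced, then so is $\{a_j',b_j'\}$ by \eqref{transmit}, and hence so is $\{a_{j+1},b_{j+1}\}$. Going around the ring, we see that either all of the pairs $\{a_j,b_j\}$ are balanced or none is. By \eqref{transmit}, $\varphi$ is of type $0$ or of type $1$.

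It remains to prove (iii). We use the colorings of Lemma \ref{patterns}.

\medskip

\noindent
{\bf Type 0.}
For $j\ne 0$, choose a color $y_j\notin\{0,j\}$. Color $H_j$ by $A_1(j,y_j,0)$ and $H_j'$ by $A_2(j,y_j,0)$. Color both $H_0$ and $H_0'$ by $A_1(1,2,0)$. For each $j$, the two colorings agree on $c_j$ and use the same set of colors on $D_j$. All of $a_j,b_j,e_j,e_j'$ receive the color $0$, so the colorings also agree between consecutive indices. Finally, $a_j'$ and $b_j'$ both receive the color $j$. Thus all colors occur at $p$ and at $q$, and we obtain a coloring of type $0$.

\medskip

\noindent
{\bf Type 1.}
The colors $j$, $j+1$ and $j+2$ are distinct because $k\ge 3$. Color $H_j$ by $B_1(j+1,j,j+2)$ and $H_j'$ by $B_2(j,j+2,j+1)$. Both colorings give $c_j$ the color $j+1$, and both use the colors other than $j$ and $j+2$ on $D_j$. The other half-edges are colored as follows:
\[
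\begin{array}{cccccc}
a_j & b_j & e_j & a_j' & b_j' & e_j'\\ \hline
j+1 & j & j+2 & j & j+2 & j+1
\end{array}
\]
Hence $e_j$ and $a_{j+1}$ have the same color, and so do $e_j'$ and $b_{j+1}$. Again all colors occur at $p$ and at $q$. Since $j\ne j+2$, we obtain a coloring of type $1$.
\end{proof}

\subsection{Complete graphs and simple regular graphs}

Both results follow by applying the statements of Section 2 to $\Gamma_k$.

\begin{proof}[Proof of Theorem \ref{complete}]
Since $n\ge 14k+2$, the underlying simple graph of $\Gamma_k$ is a subgraph of $K_n$. The first assertion follows from Propositions \ref{ring} and \ref{generator} (b).

Suppose that $n$ is even. Divide the remaining $n-14k-2$ vertices into pairs, and join each pair by $k$ parallel edges. The union of these components with $\Gamma_k$ is locked, and its underlying simple graph spans $K_n$. Now Proposition \ref{generator} (c) applies.
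\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Expand $\Gamma_k$ at each of its $14k+2$ vertices, using $Q=K_{k,k-1}$ and attaching the $k$ incident edges to distinct vertices of $U$. The result is a simple $k$-regular graph with $(14k+2)(2k-1)$ vertices. It is locked by Proposition \ref{ring} and Lemma \ref{expansion}, so Proposition \ref{generator} (a) applies.
\end{proof}

\subsection{Cubic graphs}

Every vertex of $\Gamma_k$ other than $p$ and $q$ has exactly three neighbors. We replace these two vertices by paths.

\begin{proof}[Proof of Theorem \ref{cubic}]
Represent the indices by $1,\dots,k$. Expand $\Gamma_k$ at $p$ with
\[
U=\{p_1,\dots,p_k\}\quad\text{and}\quad U'=\{p_1',\dots,p_{k-1}'\}.
\]
Attach $\alpha_j$ to $p_j$. For $1\le j\le k-1$, join $p_j'$ to $p_j$ by $k-j$ edges and to $p_{j+1}$ by $j$ edges. Then $p_j'$ has degree $k$, and $p_j$ has degree $1+(j-1)+(k-j)=k$. Expand at $q$ in the same way, with vertices $q_j$ and $q_j'$ and with $\beta_j$ attached to $q_j$. By Proposition \ref{ring} and Lemma \ref{expansion}, the resulting multigraph is locked. It has $14k+2(2k-1)=18k-2$ vertices.

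In its underlying simple graph, the vertices $p_1,p_k,q_1,q_k$ and $p_j',q_j'$ for $1\le j\le k-1$ have degree two. All other vertices have degree three. Adding the edges $p_1q_1$, $p_kq_k$ and $p_j'q_j'$ for $1\le j\le k-1$ gives a simple cubic graph $G$. By Proposition \ref{generator} (b) and (c), both $I_{\Mc_G}$ and $I_{\Pc_G}$ have a minimal generator of degree $k$.

Let $V_j$ consist of the vertices of $H_j$ and $H_j'$, together with $p_j,q_j$ and, if $j<k$, also $p_j',q_j'$. Then $|V_j|\le 18$. Every edge of $G$ lies in $V_j\cup V_{j+1}$ for some $j<k$, or in $V_k\cup V_1$. Hence the sets $V_1\cup V_j\cup V_{j+1}$ with $1\le j\le k-1$ form a path decomposition of $G$ of width at most $53$.
\end{proof}

\begin{Remark}
Theorem \ref{complete} gives a lower bound for $\omega(I_{\Mc_{K_n}})$ that is linear in $n$. We do not prove a corresponding upper bound. We also do not claim that the generators found here are indispensable in the sense of \cite{MO}. Finally, the construction depends on the parity obstruction of Lemma \ref{petersen}. It does not decide the conjectures on quadratic generation for smooth polytopes and matroid base polytopes that are discussed in \cite{MO}.
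\end{Remark}

\end{document}
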